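\documentclass[]{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\g}{\hat g}
\newcommand{\h}{\hat h}
\newcommand{\Lie}{\mathcal L}
\newcommand{\V}{\mathcal V}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Classification of the Ashtekar frames of Palatini $f(\mathcal R)$ models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Palatini $f(\mathcal R)$ theories with Holst and Nieh-Yan terms, coupled to scalar matter, and we determine all the spacetime metrics whose triad can be the flux of a set of Ashtekar variables. The candidate metric may depend covariantly on any finite number of derivatives of the fields, and its extension off the constraint surface is left free. Assuming that it is defined on a connected domain which includes symmetric solutions, we prove that Ashtekar variables exist if and only if it has the form $C(\psi)q_{\mu\nu}+D_{AB}(\psi)\partial_\mu\psi^A\partial_\nu\psi^B$, where $q_{\mu\nu}$ is the Einstein frame metric and $\psi^A$ are the propagating scalars. For each such metric we construct the variables, with standard Gauss and vector constraints. The result holds for every theory whose Einstein frame consists of General Relativity and regularly hyperbolic scalar fields. In particular, when the scalar $f'$ is non-dynamical, as in ordinary Palatini $f(\mathcal R)$ gravity, one canonical matter scalar rules out Jordan frame Ashtekar variables for nonlinear $f$.
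\end{abstract}

\maketitle

\section{Introduction}
Loop Quantum Gravity (LQG) is built on a canonical pair formed by an $SU(2)$ connection and a densitized triad \cite{Ashtekar,Barbero,Thiemann}. The discrete spectra of its geometrical operators \cite{RS} refer to the metric defined by that triad. In modified gravity several metrics describe the same solutions, and one has to ask which of them can play this role.

For metric $f(R)$ and scalar-tensor theories, Zhang and Ma obtained connection variables from the Jordan frame triad \cite{ZM1,ZM2}, while conformally rescaled triads were used in \cite{CM,Fatibene,VW}. Zhou, Guo, Han and Ma related the Jordan and Einstein constructions by a canonical transformation, and left open the choice between them \cite{Zhou} (see \cite{BG} for a recent account). Bombacigno, Boudet and Montani \cite{BBM} treated four Palatini $f(\mathcal R)$ models with Holst or Nieh-Yan terms. They found Ashtekar variables whose flux is the Jordan densitized triad multiplied by $\phi=f'$. In two of these models $\phi$ is fixed by the matter fields, and the resulting matter dependent area was left untreated.

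These works exhibit particular sets of variables. The candidates are far more numerous, since invertible redefinitions of the metric may involve derivatives of the fields, even of arbitrary order, without changing the number of degrees of freedom \cite{Bekenstein,Domenech,Takahashi}. The Jordan metric of Palatini $f(\mathcal R)$ gravity with scalar matter is itself a derivative dependent function of the Einstein one.

Here we classify the candidates at every finite derivative order. We show that the metrics which carry Ashtekar variables are exactly
\begin{equation}\label{main}
\g_{\mu\nu}=C(\psi)\,q_{\mu\nu}+D_{AB}(\psi)\,\partial_\mu\psi^A\partial_\nu\psi^B ,
\end{equation}
with $q_{\mu\nu}$ the Einstein frame metric and $\psi^A$ the propagating scalars. The variables of \cite{BBM}, and those of \cite{ZM2} for a dynamical $\phi$, are two members of this family. When $\phi$ is non-dynamical the Jordan metric lies outside it, so that the choice between the Jordan and Einstein frames is already settled at the classical level.

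The main work is the proof that no other metric is allowed. The obstruction is a derivative term in the bracket of the 3-metric with itself, whose contributions cannot cancel when the energy is positive. This mechanism is akin to that of the classical Schwinger terms of Boulware and Deser \cite{BD}. We apply it to gauge invariant smearings of the metric, and then use an integrability condition on the space of solutions.

In section~\ref{sec2} we present the models and state the result precisely. Section~\ref{sec3} contains the analysis of the Poisson brackets. In section~\ref{sec4} we complete the classification and construct the variables, and in section~\ref{sec5} we apply it to the Palatini models and compare with earlier studies. Section~\ref{sec6} contains the conclusions, and two algebraic properties are proved in \ref{app}.

Greek letters denote spacetime indices, $a,b,\dots$ spatial ones and $i,j,k$ internal ones, while $A,B=1,\dots,N$ label the scalars. The signature is mostly plus and $\chi=8\pi G$. For covectors we write $(\xi\odot\zeta)_{\mu\nu}=\xi_\mu\zeta_\nu+\xi_\nu\zeta_\mu$, which vanishes only if a factor does. Unless otherwise stated, spacetime indices are moved with $q_{\mu\nu}$, and $\bar\eps=\eps-\frac12q\,\mathrm{tr}\,\eps$.

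\section{Extended $f(\mathcal R)$ actions and their frames}\label{sec2}
We start from the Lagrangians $f(\mathcal R+H)$, $f(\mathcal R)+H$, $f(\mathcal R+NY)$ and $f(\mathcal R)+NY$, where the Holst term $H$ and the Nieh-Yan term $NY$ carry a coefficient $\beta\neq0$. For $f''\neq0$, eliminating the connection gives \cite{BBM}
\begin{equation}
S=\frac1{2\chi}\int d^4x\sqrt{-g}\left[\phi R-\frac{\Omega}{\phi}\,g^{\mu\nu}\partial_\mu\phi\partial_\nu\phi-V(\phi)\right],
\end{equation}
with $\phi=f'$, which we take positive. One has $\Omega=\frac32(\beta^2-1)$ for $f(\mathcal R+NY)$ and $\Omega=-\frac32\phi^2/(\phi^2+\beta^2)$ for $f(\mathcal R)+H$. In these \emph{dynamical} models $2\Omega+3>0$. The other two are \emph{non-dynamical}, with $\Omega=-3/2$ as in ordinary Palatini $f(\mathcal R)$ gravity.

We add a canonical scalar $\psi$ with potential $W(\psi)$, minimally coupled to $g_{\mu\nu}$. In terms of $q_{\mu\nu}=\phi g_{\mu\nu}$ the total action is
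\begin{equation}\label{action}
S=\int d^4x\sqrt{-q}\left[\frac{R(q)}{2\chi}+L\right],
\end{equation}
where, setting $X=q^{\mu\nu}\partial_\mu\psi\partial_\nu\psi$,
\begin{equation}\label{Lmodels}
L=-\frac{2\Omega+3}{4\chi\phi^2}\,q^{\mu\nu}\partial_\mu\phi\partial_\nu\phi-\frac{X}{2\phi}-U,\qquad U=\frac{V+2\chi W}{2\chi\phi^2}.
\end{equation}
In the dynamical models the propagating scalars are $\psi^A=(\phi,\psi)$. In the non-dynamical ones, $\partial_\phi L=0$ is the structural equation $2V-\phi V'=-\chi(\phi X+4W)$. On a regular branch, where $\partial_\phi^2L\neq0$, it gives
\begin{equation}\label{phiX}
\phi=\phi(\psi,X),\qquad \phi_X=-\frac{1}{2\phi^2\,\partial^2_\phi L}\neq0,
\end{equation}
and $L$ becomes a function of $\psi$ and $X$.

To cover both cases, we let $L$ in \eqref{action} be any smooth function of $N\geq0$ scalars $\psi^A$ and of $q^{\mu\nu}\partial_\mu\psi^A\partial_\nu\psi^B$. We define the symmetric matrices
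\begin{equation}
P_{AB}(\xi)=-\frac{\partial^2L}{\partial(\partial_\mu\psi^A)\partial(\partial_\nu\psi^B)}\,\xi_\mu\xi_\nu,\qquad
\PP=\mathrm{diag}\Big(P,\frac{\xi^2}{4\chi},\frac{\xi^2}{4\chi}\Big),
\end{equation}
the last two entries describing the gravitons. A covector $n$ is \emph{admissible} if $\PP(n)$ is negative definite and there is a vector $u$ such that $\PP(k)$ is positive definite for all $k\neq0$ with $u\cdot k=0$. This open condition is Christodoulou's regular hyperbolicity \cite{Christodoulou}, and it excludes ghosts and gradient instabilities. In the dynamical models every timelike $n$ is admissible. In the non-dynamical ones
\begin{equation}
\phi P(\xi)=\xi^2-\frac{2\phi_X}{\phi}(\xi\cdot\partial\psi)^2 .
\end{equation}
Admissible covectors then exist whenever $\phi-2X\phi_X>0$, as one sees in a Lorentz frame where $\partial\psi$ is purely temporal, purely spatial or, if null, small.

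A \emph{jet} is the set of values of the fields and of all their derivatives at a point. It is on shell if it satisfies the field equations and their derivatives. All our statements concern \emph{local} functions, namely smooth functions of finitely many derivatives, so solutions may be understood as formal power series. A \emph{frame} is a Lorentzian metric $\g_{\mu\nu}$ which is a covariant local function on an open, diffeomorphism invariant set $\mathcal U$ of on-shell jets. We make two assumptions on this domain.
\begin{itemize}
\item[(H1)] At each jet of $\mathcal U$ some admissible covector has a $\g$-spacelike kernel. Slices with such a conormal are called admissible.
\item[(H2)] For each value taken by $\psi^A$, the jets of $\mathcal U$ with that value form a connected set. This set contains the jet of a solution which is invariant under a vector field not vanishing at the point.
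\end{itemize}
A homogeneous cosmology or a stationary solution provides the symmetry required in (H2).

On an admissible slice, \eqref{action} has the ADM phase space $\Phi=(h_{ab},p^{ab},\psi^A,\pi_A)$, with $h_{ab}$ induced by $q_{\mu\nu}$. The first class constraints $\HH_\mu$ are the vector constraint $\HH_a$ and
\begin{equation}\label{ADM}
\HH=\frac{2\chi}{\sqrt h}\Big(p^{ab}p_{ab}-\frac12p^2\Big)-\frac{\sqrt h}{2\chi}\,{}^3R(h)+\HH_m ,
\end{equation}
where $\HH_m$ is the Legendre transform of $\sqrt h\,L$. The symbol $\approx$ means equality wherever the constraints and their spatial derivatives vanish.

We say that $\g$ \emph{carries Ashtekar variables} if, on admissible slices, the following holds. The ADM phase space is the reduction by an $SU(2)$ Gauss constraint of a phase space with canonical pairs $(A^i_a,E^a_i)$ and matter pairs. Moreover, the 3-metric defined by $E^a_iE^b_i=\h\,\h^{ab}$ is a local function of $\Phi$, weakly equal to the metric induced by $\g$.

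Our result is that, \emph{under (H1) and (H2), the following statements are equivalent:}
\begin{itemize}
\item[(a)] \emph{$\g$ carries Ashtekar variables;}
\item[(b)] \emph{some local function $\h_{ab}(\Phi)$, weakly equal to the metric induced by $\g$, satisfies $\{\h_{ab}(x),\h_{cd}(x')\}\approx0$ on admissible slices;}
\item[(c)] \emph{on $\mathcal U$ the metric $\g$ has the form \eqref{main}, with $C$ nowhere zero.}
\end{itemize}
Since the triads commute, (a) implies (b). The next two sections prove that (b) implies (c) and that (c) implies (a).

\section{Analysis of the constrained Hamiltonian system}\label{sec3}
In this section we assume (H1) and (b). We show that, up to a diffeomorphism, the variation of $\g$ contains no derivatives of $\delta q_{\mu\nu}$ and $\delta\psi^A$.

\subsection{Linearized solutions}
A \emph{linear expression} of order $r$ is a combination of derivatives of $\delta q_{\mu\nu}$ and $\delta\psi^A$ of order at most $r$, with local coefficients. It is always evaluated on solutions of the linearized field equations. Its \emph{symbol} $\sigma(\xi;\eps,w)$ is obtained from the terms of order $r$ by replacing $\partial_\mu\to\xi_\mu$, $\delta q\to\eps$ and $\delta\psi\to w$. A \emph{wave} is a real triple $(\xi;\eps,w)$, with $\xi\neq0$, such that
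\begin{equation}\label{waves}
\rho(\xi)\eps\equiv\xi^2\eps-\xi\odot(\bar\eps\xi)=0,\qquad P(\xi)w=0 .
\end{equation}
The first equation always has the gauge solutions $\eps=\xi\odot\zeta$. Further solutions exist only for null $\xi$. Given a Lorentzian plane $\Pi$ containing $\xi$, they are spanned modulo gauge by two orthonormal trace-free tensors $\eps_+,\eps_\times$ orthogonal to $\Pi$.

We need two properties, which are proved in \ref{app}.
\begin{itemize}
\item[(P1)] An expression of order $r$ equals one of order $r-1$ if and only if its symbol vanishes on all waves. The same holds for expressions bilinear in two linearized solutions, using the total order and pairs of waves.
\item[(P2)] Let $\sigma_{\mu\nu}$ be a symmetric array of symbols of degree $r\geq1$. Suppose that, on every wave, $\sigma(y,y)\equiv\sigma_{\mu\nu}y^\mu y^\nu=0$ for all vectors $y$ with $y\cdot\xi=0$. Then $\sigma=\xi\odot v$ on waves, where $v_\mu$ is the symbol of an expression of order $r-1$.
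\end{itemize}

We also need the poles of $\PP^{-1}$. Let $n$ be admissible, $k\neq0$ and $u\cdot k=0$. Write $\PP(k+\tau n)=\PP(k)+\tau\PP_1+\tau^2\PP(n)$ and set
\begin{equation}
\mathsf A=\begin{pmatrix}\PP(k)&0\\0&-\PP(n)\end{pmatrix},\qquad
\mathsf B=-\begin{pmatrix}\PP_1&\PP(n)\\ \PP(n)&0\end{pmatrix}.
\end{equation}
Then $(\mathsf A-\tau\mathsf B)(e,\tau e)=(\PP(k+\tau n)e,0)$. The matrix $\mathsf A$ is positive definite, while $\mathsf B$ is symmetric and invertible. There is therefore an $\mathsf A$-orthonormal basis of eigenvectors $(e_j,\tau_je_j)$, with real $\tau_j\neq0$. The upper left block of $(\mathsf A-\tau\mathsf B)^{-1}$ gives
\begin{equation}\label{poles}
\PP(k+\tau n)^{-1}=\sum_j\frac{e_je_j^{T}}{1-\tau/\tau_j}.
\end{equation}
The $e_j$ with $\tau_j=\tau$ span the kernel of $\PP(k+\tau n)$. The same statements hold for the block $P$ alone.

Suppose now that
\begin{equation}\label{split}
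\delta\g=\Lie_\V\g+\theta ,
\end{equation}
where $\V^\mu$ and $\theta_{\mu\nu}$ are linear expressions, and $\theta$ has order $r$ and symbol $\sigma$. This is true initially with $\V=0$ and $r$ the derivative order of $\g$. Let us evaluate \eqref{split} on the diffeomorphism generated by $\zeta$. Covariance gives
\begin{equation}
\theta(\zeta)=\Lie_Z\g,\qquad Z=\zeta-\V(\zeta).
\end{equation}
The left hand side contains at most $r+1$ derivatives of $\zeta$, so $Z$ contains at most $r$. Calling $Z_r(\xi)\zeta$ the symbol of $\g_{\mu\nu}Z^\nu$ at that order, we find
\begin{equation}\label{gauge}
\sigma(\xi;\xi\odot\zeta,0)=\xi\odot Z_r(\xi)\zeta .
\end{equation}
Thus the hypothesis of (P2) holds on gauge waves. We next show that, for $r\geq1$, (b) enforces it on the other waves.

\subsection{Gauge invariant smearings}
Fix a jet at a point $x_0$ and an admissible slice through it, and use Gaussian coordinates for $q_{\mu\nu}$. The Lie derivative of $\g$ along a vector field $\zeta$ pulls back to
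\begin{equation}
(\G\zeta)_{ab}=2\zeta^\perp\hat K_{ab}+2\hat\nabla_{(a}\zeta_{b)} .
\end{equation}
Here the decomposition of $\zeta$, the extrinsic curvature $\hat K_{ab}$ and the spatial derivative $\hat\nabla_a$ all refer to $\g$. We pull back \eqref{split} and eliminate time derivatives with the evolution equations. The result is an identity between spatial operators acting on $\delta\Phi$,
\begin{equation}\label{dh}
\delta\h=\G\V+\Theta+\Lambda^\mu\,\delta\HH_\mu .
\end{equation}
The operator $\Theta$ comes from $\theta$, and it has order $r$ if a momentum is counted as one derivative. The last term, with $\Lambda^\mu$ a differential operator, accounts for the arbitrary extension of $\h$. Indeed, the principal symbols of the four constraints are independent at any nonzero spatial momentum, so that their spatial derivatives are all independent. An operator which vanishes on the solutions of $\delta\HH_\mu=0$ is then a combination of these derivatives with smooth coefficients.

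Let $J$ be the canonical Poisson tensor and $\dagger$ the formal adjoint. On the constraint surface,
\begin{equation}\label{three}
\delta\h\,J\,\delta\h^\dagger=0,\qquad \delta\h\,J\,\delta\HH_\mu^\dagger\,\zeta^\mu=\G\zeta,\qquad \delta\HH_\mu J\,\delta\HH_\nu^\dagger=0 .
\end{equation}
The first relation is (b). The others say that the constraints generate diffeomorphisms and are first class. For any operator $Q$ with $\G^\dagger Q=0$, equation \eqref{dh} gives $Q^\dagger\Theta=Q^\dagger(\delta\h-\Lambda^\mu\delta\HH_\mu)$. Hence, whatever $\V$ and $\Lambda^\mu$ are,
\begin{equation}\label{invariant}
Q^\dagger\Theta\,J\,\delta\HH_\mu^\dagger=0,\qquad Q^\dagger\Theta\,J\,\Theta^\dagger Q=0 .
\end{equation}
For a formal background we take smooth data with the prescribed Taylor series. The relations then hold up to terms vanishing to infinite order at $x_0$, which do not affect symbols at that point.

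To construct $Q$, choose $n$ as in (H1) and $k\neq0$ with $u\cdot k=0$. Let $\Pi$ be the plane they span, and let $y\neq0$ belong to the plane $\Pi^\perp$ of vectors annihilated by $\Pi$. For small $\lambda$, a slice with conormal $n'=n+\lambda k$ at $x_0$ is admissible there. The second derivatives of its embedding allow us to prescribe $\hat K_{ab}(x_0)$, and we require
\begin{equation}
\hat K(y,y)=0,\qquad \hat K|_{\Pi^\perp}\neq0 .
\end{equation}
The principal symbol of $\G^\dagger$ at $(x_0,k)$ is, up to factors, $t^{ab}\mapsto(\hat K_{ab}t^{ab},t^{ab}k_b)$. It is surjective and annihilates $y^ay^b$. Therefore $\G^\dagger\G$ is elliptic near $(x_0,k)$, with weights $0$ and $1$ for the normal and tangential components, and it has a microlocal parametrix \cite{Hormander}. We set
\begin{equation}
Q=\big[1-\G(\G^\dagger\G)^{-1}\G^\dagger\big]\,y\otimes y .
\end{equation}
This pseudodifferential operator has order zero and principal symbol $y\otimes y$ at $(x_0,k)$. It obeys $\G^\dagger Q=0$ to all orders near $(x_0,k)$, so that \eqref{invariant} holds there.

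\subsection{Reduction of the derivative order}
We now take the principal symbols of \eqref{invariant}, at orders $r+1$ and $2r-1$. The mixing between metric and scalars is of lower order, both in the evolution equations and in the relation between velocities and momenta. The symbols are thus those of the observable $\sigma(y,y)$ in a decoupled system with constant coefficients. This system consists of linearized gravity on flat space and of scalars obeying $P(\partial)\delta\psi=0$.

At momentum $k$, the gravitational phase space splits symplectically into the transverse trace-free modes and an eight dimensional complement, which evolve separately. On the complement the constraints are four independent commuting linear functions. By the first equation in \eqref{invariant}, the part of the observable on the complement commutes with them. It is then a combination of them, and it does not contribute to the second equation.

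We are left with the scalars and the amplitudes of $\eps_+,\eps_\times$, whose field equations have symbol $\PP$. For $\xi\in\Pi$, let $s(\xi)$ be the row vector representing $\sigma(y,y)$ on these $N+2$ fields, and define
\begin{equation}
\F(\xi)=s(\xi)\,\PP(\xi)^{-1}s(\xi)^T .
\end{equation}
This rational function is homogeneous of degree $2r-2$. It does not depend on $\lambda$, because $\eps_+,\eps_\times$ depend only on $\Pi$.

The commutator function $\Delta$ of these fields solves $\PP(\partial)\Delta=0$. At equal times $\Delta=0$ and $\partial_0\Delta=\PP(dx^0)^{-1}\delta^3$. Its $j$-th time derivative then has the symbol $\frac1{2\pi i}\oint\xi_0^j\,\PP(\xi)^{-1}d\xi_0$, with a contour enclosing all the poles. The second equation in \eqref{invariant} consequently reads
\begin{equation}\label{contour}
0=\frac1{2\pi i}\oint\F(k+\tau n')\,d\tau=\frac{1}{(2r-1)!}\,\frac{d^{2r-1}}{d\lambda^{2r-1}}\F(n+\lambda k),
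\end{equation}
where we expanded $\F(k+\tau n')=\tau^{2r-2}\F(n'+k/\tau)$ at large $\tau$.

Since \eqref{contour} holds for an interval of $\lambda$, the function $\F(n+\lambda k)$ is a polynomial. By homogeneity, $\F(k+\tau n)$ has no pole at $\tau\neq0$. According to \eqref{poles}, its residue at a root $\tau_*$ is
\begin{equation}
-\tau_*\sum_{\tau_j=\tau_*}\big[s(k+\tau_*n)\,e_j\big]^2 .
\end{equation}
Each square must vanish, even when several propagation speeds coincide.

The covector of any wave which is not pure gauge can be written as $k+\tau_*n$. Together with \eqref{gauge}, this proves that on every wave $\sigma(y,y)=0$ whenever $y\cdot\xi=y\cdot n=0$. As $n$ varies in an open set, these vectors fill a subset of the hyperplane $y\cdot\xi=0$ with nonempty interior. Hence
\begin{equation}\label{criterion}
\sigma(y,y)=0\qquad\text{on every wave, for all $y$ with } y\cdot\xi=0 .
\end{equation}

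By (P2), $\sigma=\xi\odot v$ on waves. We add to $\V^\mu$ an expression with symbol $\g^{\mu\nu}v_\nu$, where $\g^{\mu\nu}$ is the inverse of $\g_{\mu\nu}$. By (P1), equation \eqref{split} then holds with $r-1$ in place of $r$. After finitely many steps we reach $r=0$, so that $\theta$ contains no derivatives.

\section{Generalized Ashtekar variables}\label{sec4}
In this section we integrate \eqref{split} to obtain (c), and then construct the variables. We use twice the following fact about matrices $M,M'$:
\begin{equation}\label{scalarmatrix}
\xi\odot M\eta=\eta\odot M'\xi\ \ \text{for all }\xi,\eta\quad\Longrightarrow\quad M=M'\propto\mathbf 1 .
\end{equation}
Indeed, both sides are products of linear forms. For independent $\xi,\eta$, unique factorization gives $M\eta\propto\eta$, so every covector is an eigenvector of $M$.

\subsection{The integrability condition}
For $r=0$ the left hand side of \eqref{gauge} is symmetric in $\xi$ and $\zeta$. By \eqref{scalarmatrix}, $Z_0=C\,\mathbf 1$. Since the tensors $\xi\odot\zeta$ span all symmetric tensors, we get
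\begin{align}
&\theta_{\mu\nu}=C\,\delta q_{\mu\nu}+b_{A\mu\nu}\,\delta\psi^A,\label{theta}\\
&\g_{\mu\nu}\big(\zeta-\V(\zeta)\big)^\nu=C\,q_{\mu\nu}\zeta^\nu .\label{Czeta}
\end{align}
So far $C$ and $b_A$ are local functions of unknown order, and the order of $\V$ is also unknown. If $\zeta$ is a symmetry of the background, then $\V(\zeta)=0$. Equation \eqref{Czeta} thus shows that $C\neq0$ at the symmetric jets of (H2). We work on the open set where $C\neq0$, and prove that $\V$ has order zero there.

Consider two commuting variations $\delta_1,\delta_2$ on the space of solutions. Applying $\delta_1\delta_2\g=\delta_2\delta_1\g$ to \eqref{split} gives
\begin{equation}\label{closed}
\Lie_B\g+\Lie_{\V_2}\theta_1-\Lie_{\V_1}\theta_2+Y_{12}-Y_{21}=0,
\end{equation}
where
\begin{equation}
B=\delta_1\V_2-\delta_2\V_1+[\V_2,\V_1],\qquad Y_{12}=\delta_1C\,\delta_2q+\delta_1b_A\,\delta_2\psi^A .
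\end{equation}
Choose $m\geq2$ such that $\V$ has order $m-1$, while $\delta C$ and $\delta b_A$ have order $m$. We evaluate symbols on two waves $(\xi;\eps_1,w_1)$ and $(\eta;\eps_2,w_2)$.

All terms of \eqref{closed} except the first have total order $m$. If $B$ had order $m'\geq m$, its symbol would therefore obey $(\xi+\eta)\odot B_{m'}=0$. It would vanish for $\xi+\eta\neq0$, and also for $\xi+\eta=0$ by rescaling $\xi$ and using continuity. By (P1), we may thus take $B$ of order $m-1$.

Let $v$ be the symbol of $\V$, and keep the names $\theta$ and $Y$ for the other symbols. Contracting the symbol of \eqref{closed} twice with a vector $y$ such that $y\cdot(\xi+\eta)=0$ removes $B$ and leaves
\begin{multline}\label{sym}
\big[(v_2\cdot\xi)\theta_1-(v_1\cdot\eta)\theta_2+Y_{12}-Y_{21}\big](y,y)\\
+2(y\cdot\eta)\,\theta_1(y,v_2)-2(y\cdot\xi)\,\theta_2(y,v_1)=0 .
\end{multline}

Let the first wave be arbitrary. For the second take a null $\eta$ with $\xi\cdot\eta\neq0$, $w_2=0$ and $\eps_2=\eps_+$ or $\eps_\times$, orthogonal to the Lorentzian plane spanned by $\xi,\eta$. If $y\cdot\xi=y\cdot\eta=0$, the second line of \eqref{sym} drops out. Under $\xi\to\lambda\xi$ the four remaining terms scale as $\lambda$, $\lambda^{m-1}$, $\lambda^m$ and $1$. The coefficient of $\lambda^{m-1}$ gives
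\begin{equation}
C\,(v_1\cdot\eta)\,\eps_2(y,y)=\delta_{m,2}\,(v_2\cdot\xi)\,\theta_1(y,y).
\end{equation}
The two independent forms $\eps_+,\eps_\times$ cannot both be multiples of $\theta_1$, so $v_1\cdot\eta=0$. The allowed $\eta$ span all covectors, hence $v_1=0$. By (P1), $\V$ has order $m-2$.

If $m\geq3$, we can also lower the order of $\delta C$ and $\delta b_A$. Take any two waves with independent $\xi,\eta$. Choose vectors with $y_1\cdot\xi=y_2\cdot\eta=1$ and $y_1\cdot\eta=y_2\cdot\xi=0$. Then $y=y_1-\lambda y_2$ is annihilated by $\lambda\xi+\eta$, and \eqref{sym} with $v=0$ gives
\begin{equation}
\lambda^m\,Y_{12}(y,y)=Y_{21}(y,y).
\end{equation}
The right hand side has degree at most two in $\lambda$, so both sides vanish. As $y_1$ and $\lambda$ vary, $y$ covers the hyperplane $y\cdot\xi=1$, and therefore $Y_{12}=0$. Taking a graviton as the second wave, the symbol of $\delta C$ vanishes. The scalar polarizations in \eqref{poles} span $\mathbb R^N$, and $k$ can be chosen so that none of their covectors is parallel to $\xi$. Thus the symbol of $\delta b_A$ vanishes as well.

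By (P1), $m$ can be replaced by $m-1$. We descend to $m=2$, where the first argument shows that $\V$ has order zero.

\subsection{The allowed frames}
Since \eqref{Czeta} allows no derivatives of $\zeta$, the expression $\V$ cannot contain $\delta q$. We write $\g_{\mu\nu}\V^\nu=z_{A\mu}\delta\psi^A$. Equations \eqref{Czeta} and \eqref{split} become
\begin{align}
\g_{\mu\nu}&=Cq_{\mu\nu}+z_{A\mu}\partial_\nu\psi^A,\label{gz}\\
\delta\g&=C\,\delta q+z_A\odot\partial\delta\psi^A+b'_A\,\delta\psi^A,\label{dgz}
\end{align}
for some $b'_A$. The field equations do not restrict first derivatives. Hence \eqref{dgz} shows that $\g$ is locally a function of $q$, $\psi$ and $\partial\psi$ alone, and so are its derivatives $C$ and $z_A$.

It remains to impose the equality of mixed derivatives. For two variations of $q$ we have $\delta_1C\,\delta_2q=\delta_2C\,\delta_1q$, so $C$ does not depend on $q$. For a variation $\delta_1(\partial\psi^A)=\xi w^A$ and a nondegenerate variation $\delta_2q$ we have
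\begin{equation}
\delta_1C\,\delta_2q=\xi\odot(w^A\delta_2z_A).
\end{equation}
The right hand side has rank at most two, so both sides vanish. Thus $C=C(\psi)$, and $z_A$ does not depend on $q$. For two variations of the gradients, \eqref{scalarmatrix} gives
\begin{equation}
\frac{\partial z_{A\nu}}{\partial(\partial_\rho\psi^B)}=D_{AB}\,\delta^\rho_\nu,\qquad D_{AB}=D_{BA}.
\end{equation}
Among the gradients, the component $z_{A\nu}$ then depends only on the $\partial_\nu\psi^B$ with the same $\nu$. The same is true of $D_{AB}$ for every $\nu$, so $D_{AB}=D_{AB}(\psi)$. It follows that $z_{A}=D_{AB}\partial\psi^B+z^0_{A}(\psi)$. The symmetry of \eqref{gz} for an open set of gradients forces $z^0_A=0$.

We have obtained \eqref{main} near every jet where $C\neq0$. At fixed $\psi^A$, the continuous function $C$ is locally constant wherever it is nonzero, so its nonzero level sets are open and closed. By (H2), one of them is the whole set of jets with that value of $\psi^A$. The functions $D_{AB}$ are constant on this set as well, and (c) is proved.

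\subsection{Connection and constraints}
Conversely, assume (c). The metric induced by $\g$ is
\begin{equation}\label{point}
\h_{ab}=Ch_{ab}+D_{AB}\,\partial_a\psi^A\partial_b\psi^B .
\end{equation}
It involves no momenta and can be solved for $h_{ab}$. We define $\hat p^{ab}$ and $\hat\pi_A$ by
\begin{align}
p^{ab}&=C\hat p^{ab},\label{mom1}\\
\pi_A&=\hat\pi_A+\hat p^{ab}\big(C_{,A}h_{ab}+D_{BB',A}\,\partial_a\psi^B\partial_b\psi^{B'}\big)-2\partial_a\big(D_{AB}\,\hat p^{ab}\partial_b\psi^B\big),\label{mom2}
\end{align}
where a comma denotes $\partial/\partial\psi^A$. One integration by parts gives
\begin{equation}\label{potential}
\int d^3x\,(p^{ab}\delta h_{ab}+\pi_A\delta\psi^A)=\int d^3x\,(\hat p^{ab}\delta\h_{ab}+\hat\pi_A\delta\psi^A).
\end{equation}
The map is therefore canonical, local and has a local inverse. Evaluating \eqref{potential} on a spatial Lie derivative shows that the vector constraint keeps its ADM form.

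We can now apply to $(\h_{ab},\hat p^{ab})$ the standard extension of the phase space \cite{Barbero,Thiemann}, which does not depend on the form of the scalar constraint. Let $E^a_i$ and $e^i_a$ be the densitized triad and the cotriad of $\h_{ab}$, and let $\Gamma^i_a$ be their spin connection. With indices raised by $\h^{ab}$, and for any real constant $\gamma\neq0$, set
\begin{equation}\label{AE}
\hat p^{ab}=\frac{\sqrt{\h}}{2\chi}\big(K^{ab}-\h^{ab}K^c{}_c\big),\qquad K_{ab}=K^i_{(a}e^i_{b)},\qquad A^i_a=\Gamma^i_a+\gamma K^i_a .
\end{equation}
The nonvanishing brackets are $\{A^i_a,E^b_j\}=\chi\gamma\,\delta^i_j\delta^b_a\delta^3$ and $\{\psi^A,\hat\pi_B\}=\delta^A_B\delta^3$. Reduction by the Gauss constraint
\begin{equation}
G_i=\partial_aE^a_i+\eps_{ijk}A^j_aE^a_k
\end{equation}
returns the ADM phase space. Up to $G_i$, the vector constraint is
\begin{equation}
\HH_a=\frac{1}{\chi\gamma}E^b_iF^i_{ab}+\hat\pi_A\partial_a\psi^A ,
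\end{equation}
with $F^i_{ab}$ the curvature of $A^i_a$. The scalar constraint is \eqref{ADM} with the substitutions \eqref{point}--\eqref{mom2} and \eqref{AE}. This proves (a) and completes the classification.

\section{Jordan and Einstein frames}\label{sec5}
\subsection{Dynamical models and the area}
In the dynamical models $\phi$ is one of the $\psi^A$. The choice $C=1$, $D_{AB}=0$ gives the flux of \cite{BBM}, because $\phi$ times the densitized triad of $g_{\mu\nu}$ is the densitized triad of $q_{\mu\nu}$. From \eqref{Lmodels}, the derivative terms of $\phi$ contribute to the scalar constraint as
\begin{equation}
\frac{\chi\phi^2\pi_\phi^2}{(2\Omega+3)\sqrt h}+\frac{2\Omega+3}{4\chi\phi^2}\sqrt h\,h^{ab}\partial_a\phi\partial_b\phi .
\end{equation}
The combination $\Omega+3/2$ agrees with \cite{Zhou} and with the Einstein frame computation of \cite{BBM}, whereas the Jordan frame constraint of \cite{BBM} has $\Omega$ in its place. The choice $C=1/\phi$, $D_{AB}=0$ gives the variables of \cite{ZM2}, and in this case \eqref{point}--\eqref{mom2} reduce to the transformation of \cite{Zhou}.

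For a general $C>0$ and $D_{AB}=0$, the Jordan area of a surface with conormal $\nu_a$ is
\begin{equation}
A(S)=\int_Sd^2s\,\frac{\sqrt{E^a_iE^b_i\nu_a\nu_b}}{\phi\,C}.
\end{equation}
The scalar field factor behind the continuous spectrum proposed in \cite{BBM} is thus present for $C=1$ and absent for $C=1/\phi$. In these models it reflects a choice of frame, and the available frames are exhausted by $C$ and $D_{AB}$.

\subsection{Non-dynamical models}
Here the Jordan metric is $g_{\mu\nu}=q_{\mu\nu}/\phi(\psi,X)$. Its variation has order one and symbol
\begin{equation}
\sigma_{\mu\nu}=-\frac{2\phi_X}{\phi^2}\,(\xi\cdot\partial\psi)\,w\,q_{\mu\nu}.
\end{equation}
Every hyperplane contains a vector with $q(y,y)\neq0$, and $\phi_X\neq0$ by \eqref{phiX}. Condition \eqref{criterion} would then require $\xi\cdot\partial\psi=0$ on the whole cone $P(\xi)=0$. This cone spans all covectors, so $\partial\psi$ would vanish, which is impossible on an open set of jets.

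We conclude that \emph{in the models $f(\mathcal R)$, $f(\mathcal R+H)$ and $f(\mathcal R)+NY$ with $f''\neq0$ and a canonical matter scalar, the Jordan metric carries no Ashtekar variables on any open part of a regular hyperbolic branch.} This holds for every potential $W$ and does not use (H2).

The obstruction can be displayed for the simplest extension off the constraint surface. In this case $\phi$ is found from $\partial_\phi\HH_m=0$, with
\begin{equation}
\HH_m=\frac{\phi\,\pi^2}{2\sqrt h}+\sqrt h\Big(\frac{h^{ab}\partial_a\psi\partial_b\psi}{2\phi}+U\Big).
\end{equation}
For the unit conormal one finds $\HH_m''\equiv\partial_\phi^2\HH_m=-\sqrt h\,P(n)/(2\phi\phi_X)\neq0$. Implicit differentiation gives
\begin{equation}
\frac{\partial\phi}{\partial\pi}=-\frac{\pi}{\sqrt h\,\HH_m''},\qquad
\frac{\partial\phi}{\partial(\partial_a\psi)}=\frac{\sqrt h\,h^{ab}\partial_b\psi}{\phi^2\HH_m''}.
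\end{equation}
Let $g[t]=\int d^3x\,t^{ab}h_{ab}/\phi$ be the smeared Jordan 3-metric, and put $\alpha=t^{ab}h_{ab}/\phi^2$. Only the pair $(\psi,\pi)$ contributes to the bracket, and the terms without derivatives of $\alpha$ cancel by antisymmetry:
\begin{equation}\label{bracket}
\{g[t_1],g[t_2]\}=-\int d^3x\,\frac{\pi\,h^{ab}\partial_b\psi}{(\phi\,\HH_m'')^2}\,\big(\alpha_1\partial_a\alpha_2-\alpha_2\partial_a\alpha_1\big).
\end{equation}
Section~\ref{sec3} shows that adding constraints to the 3-metric cannot remove this term. It vanishes when $\partial_a\psi=0$ or $\pi=0$, so it is invisible in homogeneous and in static configurations.

This is consistent with the Jordan frame variables for $\Omega=-3/2$ given in \cite{ZM2,Zhou,BG}, which live on a larger phase space with a conformal constraint. The quantization in \cite{ZM2} is restricted to the vacuum theories with $V\propto\phi^2$, where that constraint is first class. In general its preservation yields the structural equation \cite{OS}, and on a regular branch the two form a second class pair. The Jordan triad commutes before this pair is eliminated, but the Dirac bracket of its 3-metric is \eqref{bracket}.

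The classification extends to Palatini theories built from the symmetric Ricci tensor, since with scalar matter they have an Einstein frame of the form \eqref{action} \cite{Afonso}. Consider Eddington-inspired Born-Infeld gravity \cite{BF}, whose canonical form was derived in \cite{Kluson}. For a matter Lagrangian $L_m(\psi,X_g)$, with $X_g=g^{\mu\nu}\partial_\mu\psi\partial_\nu\psi$, the two metrics obey
\begin{equation}\label{EiBI}
\sqrt{-q}\,q^{\mu\nu}=\sqrt{-g}\Big[(\lambda_0-\chi\kappa L_m)g^{\mu\nu}+2\chi\kappa\frac{\partial L_m}{\partial X_g}\,g^{\mu\rho}g^{\nu\sigma}\partial_\rho\psi\partial_\sigma\psi\Big],
\end{equation}
where $\kappa\neq0$ and $\lambda_0$ are the constants of the theory. Condition (c) for $g$ reads $q_{\mu\nu}=c(\psi)[g_{\mu\nu}+d(\psi)\partial_\mu\psi\partial_\nu\psi]$. Inserting it in \eqref{EiBI}, the coefficient of $g^{\mu\nu}$ gives
\begin{equation}\label{DBI}
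L_m=\frac{1}{\chi\kappa}\Big(\lambda_0-c(\psi)\sqrt{1+d(\psi)X_g}\Big),
\end{equation}
and the other coefficient gives the derivative of this relation. Since \eqref{EiBI} determines $q_{\mu\nu}$, the converse also holds. Under (H1) and (H2), the Jordan metric therefore carries Ashtekar variables exactly for the Dirac-Born-Infeld matter \eqref{DBI}.

\section{Concluding remarks}\label{sec6}
We determined all the local covariant metrics which carry Ashtekar variables in Palatini $f(\mathcal R)$ models with scalar matter, and in every regularly hyperbolic theory of the form \eqref{action}. Under (H1) and (H2) they form the family \eqref{main}. Curvature terms, second derivatives of the scalars and coefficients depending on the kinetic terms are all excluded. For $N=0$, that is for vacuum General Relativity, only a constant rescaling of the metric remains, and this amounts to the usual Immirzi freedom.

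The result separates the two classes of models of \cite{BBM}. When $\phi$ propagates, both the Jordan and the Einstein metric can be the starting point of a loop quantization. When $\phi$ is fixed by scalar matter, the Jordan 3-metric does not commute with itself. The Einstein triad is then the only choice, up to the functions $C$ and $D_{AB}$ of the matter field.

Our statements are classical, and they classify the metric defined by the flux. The connection can still be changed by canonical transformations which preserve the triad. Nonlocal variables and formulations tied to a single foliation, such as $\psi=t$, fall outside the hypotheses. We have not treated gauge fields or fermions, whose inclusion is the natural next step.

\appendix
\section{}\label{app}
We prove (P1) and (P2). At a fixed background, let $M=M_g\oplus M_s$ be the space of polynomial symbols modulo the symbols of the field equations. The space $M_s$ consists of row vectors $\sigma(\xi)$ modulo $\mu(\xi)P(\xi)$. The space $M_g$ consists of symmetric tensors $\sigma(\xi)$. Since the Einstein symbol $\eps\mapsto\overline{\rho\eps}$ is self-adjoint, $\sigma$ is trivial in $M_g$ when $\bar\sigma=\rho\mu$ for a polynomial tensor $\mu$.

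We first note a property of $\rho$ on any subspace of covectors of dimension at least two which contains a timelike covector:
\begin{equation}\label{kernel}
\rho\mu=0\quad\Longrightarrow\quad\mu=\xi\odot\zeta,\quad\text{with $\zeta(\xi)$ polynomial}.
\end{equation}
Indeed $\xi^2\mu=\xi\odot(\bar\mu\xi)$, so $\bar\mu\xi$ vanishes on the null cone of the subspace. It is then divisible by $\xi^2$, and $\zeta$ is the quotient.

\emph{Division.} Let $l(\xi),l'(\xi)$ be independent linear functions which vanish on an admissible $n$. We claim that in $M$
\begin{equation}\label{regular}
l\sigma=0\ \Rightarrow\ \sigma=0,\qquad l'\sigma\in lM\ \Rightarrow\ \sigma\in lM .
\end{equation}
For $M_s$, write $\xi=k+\tau n$ with $u\cdot k=0$. As $P(n)$ is invertible, division by $P$ leaves a unique remainder $\sigma_0(k)+\tau\sigma_1(k)$. Since $l,l'$ can be taken as two of the coordinates of $k$, the claim follows.

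For $M_g$, suppose that $l\bar\sigma=\rho\mu$. Applying \eqref{kernel} on $l=0$ gives $\mu=\xi\odot\zeta+l\mu_1$, hence $\bar\sigma=\rho\mu_1$. Suppose next that $l'\bar\sigma=l\bar\sigma'+\rho\mu$. Applying \eqref{kernel} on $l=l'=0$ gives $\mu=\xi\odot\zeta+l\mu_1+l'\mu_2$. Then $l'(\bar\sigma-\rho\mu_2)=l(\bar\sigma'+\rho\mu_1)$, so $l$ divides $\bar\sigma-\rho\mu_2$. This proves \eqref{regular}.

Choose coordinates $\xi_\mu$ such that every pair of them vanishes on some admissible covector. For instance, take the three coordinates of $k$ and $\xi_0=\xi_1+\xi_2+\xi_3+\epsilon\tau$, with $\epsilon\neq0$ small. Suppose that a symmetric array in $M$ obeys the Saint-Venant relations, with no summation,
\begin{equation}\label{SV}
\xi_\nu^2\sigma_{\mu\mu}-2\xi_\mu\xi_\nu\sigma_{\mu\nu}+\xi_\mu^2\sigma_{\nu\nu}=0 .
\end{equation}
By \eqref{regular}, $\sigma_{\mu\mu}=2\xi_\mu v_\mu$ for a unique $v_\mu\in M$. Substituting and cancelling $\xi_\mu\xi_\nu$, we obtain $\sigma=\xi\odot v$.

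\emph{Vanishing on waves.} Trivial symbols vanish on waves, and we show the converse. In $M_s$, the pair $(\sigma_0(k),\sigma_1(k))$ annihilates the basis $(e_j,\tau_je_j)$ for each $k\neq0$, so it is zero. In particular, this property and the division argument apply to polynomials modulo $\xi^2$, which is the case $N=1$, $P=\xi^2$.

In $M_g$, vanishing on gauge waves means $\sigma\xi=0$. At a null $\xi$, the tensor $\sigma$ annihilates the kernel of the self-adjoint Einstein symbol, and so it lies in its image. By \eqref{waves}, $\bar\sigma$ is there of the form $\xi\odot(\cdot)$. It thus obeys \eqref{SV} modulo $\xi^2$, and division gives $\bar\sigma=\xi\odot v+\xi^2\mu$ with polynomial $v,\mu$. Now $0=\sigma\xi=\xi^2(v+\bar\mu\xi)$, hence $\bar\sigma=\rho\mu$ and $\sigma$ is trivial.

\emph{Jets.} The last step is the usual formal integrability argument (see \cite{Kruglikov} for the Einstein equations). By \eqref{kernel} and $\det P\not\equiv0$, the only relations among the symbols of the differentiated field equations come from the contracted Bianchi identity. The dimension of the degree $r$ part $M_r$ is therefore independent of the background.

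At each order $r\geq2$, the differentiated equations form an affine system of constant rank for the highest derivatives. Its compatibility conditions follow from the lower order equations, by the Noether identity of diffeomorphism invariance. The on-shell jets thus form a tower of affine bundles over the unconstrained first order jets, with fibres dual to $M_r$. The jets of linearized solutions are the tangent vectors to this tower.

It follows that the expressions of order $r$, modulo those of order $r-1$, form exactly $M_r$. Since waves detect the nonzero elements of $M_r$, we have (P1). For bilinear expressions the quotient is $\bigoplus_{i+j=r}M_i\otimes M_j$. Its summands are separated by rescaling one covector, and the same conclusion holds.

Under the hypothesis of (P2), take $y$ with components $y^\mu=\xi_\nu$, $y^\nu=-\xi_\mu$ and the others zero. Then \eqref{SV} holds on waves, hence in $M$, and $\sigma=\xi\odot v$. The map $v\mapsto\xi\odot v$ is injective between spaces of constant dimension. All the linear systems involved thus have constant rank, so $v$ and the lower order expressions in (P1) can be chosen as smooth local functions of the background.

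\begin{thebibliography}{99}
\bibitem{Ashtekar} A. Ashtekar, New variables for classical and quantum gravity, Phys. Rev. Lett. 57 (1986) 2244.
\bibitem{Barbero} J. F. Barbero G., Real Ashtekar variables for Lorentzian signature space-times, Phys. Rev. D 51 (1995) 5507.
\bibitem{Thiemann} T. Thiemann, Modern Canonical Quantum General Relativity, Cambridge University Press, 2007.
\bibitem{RS} C. Rovelli, L. Smolin, Discreteness of area and volume in quantum gravity, Nucl. Phys. B 442 (1995) 593.
\bibitem{ZM1} X. Zhang, Y. Ma, Extension of loop quantum gravity to $f(R)$ theories, Phys. Rev. Lett. 106 (2011) 171301.
\bibitem{ZM2} X. Zhang, Y. Ma, Nonperturbative loop quantization of scalar-tensor theories of gravity, Phys. Rev. D 84 (2011) 104045.
\bibitem{CM} F. Cianfrani, G. Montani, Matter in loop quantum gravity without time gauge: a nonminimally coupled scalar field, Phys. Rev. D 80 (2009) 084045.
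\bibitem{Fatibene} L. Fatibene, M. Ferraris, M. Francaviglia, Extended loop quantum gravity, Class. Quantum Grav. 27 (2010) 185016.
\bibitem{VW} O. J. Veraguth, C. H.-T. Wang, Immirzi parameter without Immirzi ambiguity: conformal loop quantization of scalar-tensor gravity, arXiv:1705.09141.
\bibitem{Zhou} Z. Zhou, H. Guo, Y. Han, Y. Ma, Action principle for the connection dynamics of scalar-tensor theories, Phys. Rev. D 87 (2013) 087502.
\bibitem{BG} B. Bayta\c{s}, X.-K. Guo, Degenerate limits of scalar-tensor gravity, arXiv:2607.27801.
\bibitem{BBM} F. Bombacigno, S. Boudet, G. Montani, Generalized Ashtekar variables for Palatini $f(\mathcal R)$ models, Nucl. Phys. B 963 (2021) 115281, arXiv:1911.09066.
\bibitem{Bekenstein} J. D. Bekenstein, Relation between physical and gravitational geometry, Phys. Rev. D 48 (1993) 3641.
\bibitem{Domenech} G. Dom\`enech et al., Derivative-dependent metric transformation and physical degrees of freedom, arXiv:1507.05390.
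\bibitem{Takahashi} K. Takahashi, Invertible disformal transformations with arbitrary higher-order derivatives, arXiv:2307.08814.
\bibitem{BD} D. G. Boulware, S. Deser, Classical Schwinger terms, Commun. Math. Phys. 19 (1970) 327.
\bibitem{Christodoulou} D. Christodoulou, The Action Principle and Partial Differential Equations, Princeton University Press, 2000.
\bibitem{Hormander} L. H\"ormander, The Analysis of Linear Partial Differential Operators III, Springer, 1985.
\bibitem{OS} G. J. Olmo, H. Sanchis-Alepuz, Hamiltonian formulation of Palatini $f(R)$ theories \`a la Brans-Dicke, arXiv:1101.3403.
\bibitem{Afonso} V. I. Afonso, G. J. Olmo, E. Orazi, D. Rubiera-Garcia, Correspondence between modified gravity and general relativity with scalar fields, Phys. Rev. D 99 (2019) 044040.
\bibitem{BF} M. Ba\~nados, P. G. Ferreira, Eddington's theory of gravity and its progeny, Phys. Rev. Lett. 105 (2010) 011101.
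\bibitem{Kluson} J. Kluso\v{n}, Canonical form of Born-Infeld inspired gravity coupled to scalar fields, arXiv:2507.23424.
\bibitem{Kruglikov} B. Kruglikov, Involutivity of field equations, J. Math. Phys. 51 (2010) 032502.
\end{thebibliography}

\end{document}
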